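\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\ic}{\mathrm i}
\newcommand{\G}{\mathsf G}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\Pol}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Frobenius-Pad\'e approximants in the Szeg\H{o} class]{Strong asymptotics of Frobenius-Pad\'e approximants for complex Szeg\H{o} measures in all directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

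\begin{abstract}
Let $\mu$ and $\sigma$ be complex measures on disjoint intervals. Aptekarev, Bogolubsky, and Yattselev found strong asymptotics of the $(m,n)$-th Frobenius-Pad\'e approximants to the Cauchy transform of $\sigma$ for analytic densities, when $n\le m+1$ and $n/(m+n+1)\to c>0$. We obtain such asymptotics for measures of Szeg\H{o} type with arbitrary singular parts, whose arguments are continuous up to a term of size less than $\pi/2$. We treat every $c\in[0,1/2]$, including the rows of the table, and obtain formulae that are uniform in $n$. The constant $\pi/2$ is sharp. For positive measures and $c>0$ we show that our conditions on $\sigma$ are necessary; in particular, the Szeg\H{o} condition on the whole interval does not suffice. For positive $\sigma$ we also cover the indices $n>m+1$.
\end{abstract}

\maketitle

\section{Introduction}

An expansion in polynomials orthogonal on an interval represents an analytic function only inside an ellipse that is free of singularities. To reach further, one builds rational functions from the coefficients of the expansion. The \emph{Frobenius-Pad\'e approximants} are the simplest of these, since they are found from a linear system. We study them for Cauchy transforms
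\[
\widehat\sigma(z):=\int\frac{\dd\sigma(t)}{t-z}.
\]
Throughout, $\mu$ and $\sigma$ are complex Borel measures supported in disjoint compact intervals $\Delta_\mu$ and $\Delta_\sigma=[a,b]$. After a reflection we may assume that $\Delta_\mu$ lies to the left of $a$. We write $\Pol_k$ for the polynomials of degree at most $k$.

\begin{definition}
Let $m,n\ge1$ and $N:=m+n+1$. A Frobenius-Pad\'e approximant of type $(m,n)$ is a ratio $P/Q$, where $P\in\Pol_m$ and $Q\in\Pol_n$ are not both zero and the linear form $R:=Q\widehat\sigma-P$ satisfies
\begin{equation}\label{FP}
\int x^kR(x)\,\dd\mu(x)=0,\qquad k\in\{0,\ldots,N-1\}.
\end{equation}
\end{definition}

Such a pair $(P,Q)$ always exists. If $\mu$ has a full orthonormal system, which we do not need to assume, \eqref{FP} says that the first $N$ Fourier coefficients of $R$ vanish. By a \emph{ray sequence of slope} $c\in[0,1/2]$ we mean a sequence of indices with $1\le n\le m+1$, $m\to\infty$, and $n/N\to c$. The dependence on $(m,n)$ is usually suppressed in the notation.

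Convergence of the rows of the table was studied by Suetin \cite{Su78}. Weak asymptotics on the diagonal for positive measures is due to Gonchar, Rakhmanov, and Suetin \cite{GRS92}. Strong asymptotics was obtained by Aptekarev, Bogolubsky, and Yattselev \cite[Theorem~5]{ABY} for slopes $c>0$ and measures whose densities with respect to the arcsine distributions are holomorphic and non-vanishing. Their proof is a Riemann-Hilbert analysis.

Rough positive measures have been treated in neighboring problems. For Nikishin systems in the Szeg\H{o} class, Aptekarev \cite{Apt99} considered diagonal indices, which settles the case $m=n-1$, see \cite{ABY}. Gonz\'alez Ricardo and L\'opez Lagomasino \cite{GL} considered indices lying exactly on a ray for which the equilibrium measures have full support. For Angelesco systems, Aptekarev, Denisov, and Yattselev \cite{ADY} allowed the supports to shrink, in non-marginal directions and under a \emph{uniform} Szeg\H{o} condition. Denisov and Yattselev \cite{DY} extended Totik's theorem on varying weights \cite{Totik} to supports that move or collapse to a point.

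In this paper we treat rough complex measures in all directions, and for positive measures and $c>0$ we determine exactly what must be assumed about $\sigma$. The exponential factors in the asymptotics come from the following equilibrium problem, see \cite{GRS97,ApLy10} and \cite[Propositions~1 and~2]{ABY}. Here $V^\tau(z)=-\int\log|z-t|\,\dd\tau(t)$.

\begin{proposition}\label{prop:eq}
For each $c\in(0,1/2]$ there is a unique pair of positive measures $\tau_{\mu,c}$ on $\Delta_\mu$ and $\tau_{\sigma,c}$ on $\Delta_\sigma$, of masses $1$ and $c$, such that $2V^{\tau_{\mu,c}}-V^{\tau_{\sigma,c}}$ is constant on $\Delta_\mu$ and $2V^{\tau_{\sigma,c}}-V^{\tau_{\mu,c}}$ equals its minimum over $\Delta_\sigma$ everywhere on the support of $\tau_{\sigma,c}$. This support is an interval $\Delta_{\sigma,c}=[a,b_c]$.
\end{proposition}

We put $\Delta_{\sigma,0}:=\{a\}$, $b_{m,n}:=b_{n/N}$, and $\Delta_{m,n}:=[a,b_{m,n}]$. Further, let
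\[
A(z):=\exp\Big\{N\!\int\log(z-t)\,\dd\tau_{\sigma,n/N}(t)\Big\},\quad
B(z):=\exp\Big\{N\!\int\log(z-x)\,\dd\tau_{\mu,n/N}(x)\Big\}.
\]
These functions are holomorphic and zero-free in $\CP\setminus\Delta_{m,n}$ and $\CP\setminus\Delta_\mu$, they behave like $z^n$ and $z^N$ at infinity, and $B>0$ on $\Delta_\sigma$. By Proposition~\ref{prop:eq} there are constants $\Lambda,\Lambda'>0$, depending on $(m,n)$, such that
\begin{equation}\label{AB}
|A|^2=\Lambda B\ \text{ on }\Delta_{m,n},\qquad |A|^2\le\Lambda B\ \text{ on }\Delta_\sigma,\qquad |B|^2=\Lambda'|A|\ \text{ on }\Delta_\mu.
\end{equation}

\section{Main Results}

For an interval $\Delta=[x_1,x_2]$, let $\omega_\Delta$ be its arcsine distribution and let $w_\Delta(z):=\sqrt{(z-x_1)(z-x_2)}\sim z$. Let $\varphi_\Delta$ be the conformal map of $\overline\CP\setminus\Delta$ onto the unit disk with $\varphi_\Delta(\infty)=0$ and $\varphi_\Delta(x_2)=1$. Given a branch $\log f\in L^1(\omega_\Delta)$, set
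\[
\G_\Delta[f]:=\exp\int\log f\,\dd\omega_\Delta,\qquad
\D_\Delta[f](z):=\exp\Big\{\frac12\int\Big(1-\frac{w_\Delta(z)}{z-t}\Big)\log f(t)\,\dd\omega_\Delta(t)\Big\}.
\]
Then $\D_\Delta[f]$ is holomorphic and zero-free in $\overline\CP\setminus\Delta$, equals $1$ at infinity, and
\begin{equation}\label{DD}
\D_\Delta[f]_+\,\D_\Delta[f]_-\,f=\G_\Delta[f]\quad\text{a.e. on }\Delta.
\end{equation}
If $f\ge0$ and the integral of $\log f$ is $-\infty$, we put $\G_\Delta[f]=0$. For $\Delta=\{a\}$ we put $w_\Delta=z-a$, $\varphi_\Delta\equiv0$, $\D_\Delta\equiv1$, and $\G_\Delta[f]=f(a)$. The subscripts $\mu$ and $c$ on $\omega,w,\varphi,\G,\D$ stand for $\Delta_\mu$ and $\Delta_{\sigma,c}$.

We now specify the measures. For $\nu\in\{\mu,\sigma\}$ write $\dd\nu=e^{\ic\theta_\nu}\dd|\nu|$, where $|\nu|$ is the total variation measure, and let $|\nu|'$ be the Lebesgue density of $|\nu|$. We call $\nu$ \emph{locally sectorial} if $\theta_\nu$ can be chosen on $\Delta_\nu$ as a sum of real functions
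\begin{equation}\label{sect}
\theta_\nu=\theta_1+\theta_2,\qquad \theta_1\ \text{continuous},\qquad \theta_2\ \text{Borel},\quad\sup|\theta_2|<\pi/2.
\end{equation}
Let $v_\mu:=\pi|w_\mu|\,|\mu|'$ and $v_c:=\pi|w_c|\,|\sigma|'$ be the densities of $|\mu|$ and $|\sigma|$ with respect to $\omega_\mu$ and $\omega_c$. The Szeg\H{o} condition for $\mu$ reads $\G_\mu[v_\mu]>0$. The size of $\sigma$ is measured by the function
\[
\I(c):=\sqrt c\int\log|\sigma|'\,\dd\omega_c\in[-\infty,\infty),\quad c\in(0,1/2],\qquad \I(0):=0.
\]
No assumption is made about the singular parts of $|\mu|$ and $|\sigma|$.

\begin{proposition}\label{prop:S}
Let $\theta_\mu,\theta_\sigma$ be bounded, $\G_\mu[v_\mu]>0$, and $\I(c)>-\infty$. There is a unique pair of functions $S_\sigma$, $S_\mu$ such that
\begin{equation}\label{S}
S_\sigma=\D_c\big[e^{\ic\theta_\sigma}v_c/S_\mu\big],\qquad S_\mu=\D_\mu\big[e^{\ic\theta_\mu}v_\mu/(|w_c|S_\sigma)\big],
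\end{equation}
where $\log S_\sigma$ and $\log S_\mu$ are the branches vanishing at infinity.
\end{proposition}

Finally, define
\[
\E:=\min\Big\{\int q^2\,\frac{\dd|\sigma|}B:\ q\text{ real and monic of degree }n\Big\},\qquad \lambda_c:=\G_c\big[e^{\ic\theta_\sigma}/S_\mu\big],
\]
and
\begin{equation}\label{QR}
\mathcal Q:=AS_\sigma,\qquad \mathcal R:=-\lambda_c\,\E\,\frac{BS_\mu}{w_cAS_\sigma}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\mu$ and $\sigma$ be locally sectorial and $\G_\mu[v_\mu]>0$. Consider a ray sequence of slope $c$ for which one of the following holds:
\begin{itemize}
\item[(a)] $c>0$, $\I(c)>-\infty$, and $n-cN=o(\sqrt N)$;
\item[(b)] $c>0$ and $\I(n/N)\to\I(c)>-\infty$;
\item[(c)] $c=0$, $\I(n/N)\to0$, and $\theta_\sigma$ is continuous at $a$.
\end{itemize}
Then, for all large $m$, the pair $(P,Q)$ is unique up to a constant factor and $\deg Q=n$. If $Q$ is taken monic, then
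\begin{equation}\label{outer}
Q=[1+o(1)]\mathcal Q\ \text{ in }\overline\CP\setminus\Delta_\sigma,\qquad R=[1+o(1)]\mathcal R\ \text{ in }\overline\CP\setminus(\Delta_\mu\cup\Delta_\sigma),
\end{equation}
locally uniformly, and
\begin{equation}\label{L2R}
\int_{\Delta_\mu}\big|R-\mathcal R_+-\mathcal R_-\big|^2\,\Big|\frac A{\E B}\Big|^2|\mu|'\,\dd x\to0.
\end{equation}
In cases (a) and (b) it also holds that
\begin{equation}\label{L2Q}
\E=[2+o(1)]\,\Lambda\,\G_c[v_c],\qquad \int_{\Delta_{\sigma,c}}\big|Q-\mathcal Q_+-\mathcal Q_-\big|^2\,\frac{|\sigma|'}{\Lambda B}\,\dd t\to0.
\end{equation}
\end{theorem}

Since all slopes are covered, the formulae can be made uniform in $n$.

\begin{corollary}\label{cor:unif}
Let $\mu$ and $\sigma$ be locally sectorial, $\G_\mu[v_\mu]>0$, and $\theta_\sigma$ be continuous at $a$. Suppose that $\I$ is finite and continuous on $[0,1/2]$, which is the case if $\log|\sigma|'\in L^p(\Delta_\sigma)$ for some $p>2$. Then uniqueness and \eqref{outer}, with $c=n/N$ in \eqref{QR}, hold as $m\to\infty$ uniformly in $1\le n\le m+1$.

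If, in addition, $\dd|\sigma|=(t-a)^\alpha\varrho(t)\dd t$ near $a$, with $\alpha>-1$ and $\varrho$ positive and continuous, then, with the same uniformity,
\begin{equation}\label{Lag}
\E=[2+o(1)]\,\frac{n!\,\Gamma(n+\alpha+1)}{2\pi\,n^{2n+\alpha+1}e^{-2n}}\,\Lambda\,\G_{n/N}[v_{n/N}].
\end{equation}
\end{corollary}

The next theorem shows that the hypotheses on $\I$ in (a) and (b) cannot be weakened. Call a ray sequence \emph{regular} if, with $Q$ monic, $QR/(\Lambda B)$ converges locally uniformly in $\CP\setminus(\Delta_\mu\cup\Delta_\sigma)$ to a function that is not identically zero. By \eqref{outer} and \eqref{L2Q}, the sequences in (a) and (b) are regular.

\begin{theorem}\label{thm:nec}
Let $\mu$ and $\sigma$ be positive measures with infinite supports and $c\in(0,1/2]$. If some ray sequence of slope $c$ is regular, then $\I(c)>-\infty$. If all of them are regular, then $\I$ is also continuous at $c$.
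\end{theorem}

Thus, for positive $\sigma$ and a positive Szeg\H{o} measure $\mu$, strong asymptotics holds along \emph{some} sequence of slope $c>0$ if and only if $\sigma$ satisfies the Szeg\H{o} condition on $\Delta_{\sigma,c}$. It holds along \emph{all} such sequences if and only if $\I$ is also continuous at $c$. For example, take $c$ so small that $b_c<b$ (see Lemma~\ref{lem:eq}) and let $\dd\sigma=\exp(-|t-b_c|^{-1/2})\dd t$. This measure satisfies the Szeg\H{o} condition on $\Delta_\sigma$, yet no sequence of slope $c$ is regular.

For positive $\sigma$, the remaining indices are reached through the classical representation $-1/\widehat\sigma=l+\widehat{\sigma_*}$. Here $l$ is a linear polynomial and $\sigma_*$ is a positive measure on $\Delta_\sigma$ with $\sigma_*'=\sigma'/|\widehat\sigma_+|^2$.

\begin{corollary}\label{cor:lower}
Let $\sigma$ be positive and $n\ge m+1$. Suppose that $\mu$, $\sigma$, and the sequence of transposed indices $(n,m)$ satisfy the hypotheses of Theorem~\ref{thm:main}. Then the conclusions of that theorem hold for $(P,R/\widehat\sigma)$ in place of $(Q,R)$, with all objects constructed from the index $(n,m)$ and the measures $\widehat\sigma\mu$ and $\sigma_*$.
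\end{corollary}

\begin{remark}
The measures of \cite[Theorem~5]{ABY} satisfy all the hypotheses of Corollary~\ref{cor:unif}, with $\alpha=-1/2$. So do the Fisher-Hartwig weights mentioned without proof in \cite{ABY}, because an argument with finitely many jumps, each smaller than $\pi$, is of the form \eqref{sect}. In the notation of that paper, $A$, $S_\sigma$, and $S_\mu$ are constant multiples of $\Phi^{(0)}_{m+1,n}$, $S_c^{(0)}$, and $1/S_c^{(2)}$. The uniform Szeg\H{o} condition of \cite{ADY} on $\Delta_{\sigma,c}$ implies (b) for every sequence of slope $c$. Case (a) requires no such uniformity, although the endpoint $b_{m,n}$ may move.
\end{remark}

\begin{remark}
The inequality in \eqref{sect} must be strict. Let $\mu$ be positive and let $\sigma$ be real, with a density taking both signs on sets of positive measure in $\Delta_{\sigma,c}$. Then $\theta_\sigma=\pi/2\pm\pi/2$. If the theorem held, the unique monic $Q$ would be real, and hence $\log S_\sigma$ would be real on $\R\setminus\Delta_{\sigma,c}$. By \eqref{S}, $\log S_\mu$ would then be real on $\Delta_\sigma$ and $\D_c[e^{\ic\theta_\sigma}]\equiv1$. This forces $\theta_\sigma$ to be constant a.e.\ on $\Delta_{\sigma,c}$, a contradiction.
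\end{remark}

\begin{remark}
On the intervals we obtain asymptotics in the mean. The pointwise formulae and the geometric error bound that \cite{ABY} derives from analyticity are not claimed here. We do not prove that the condition in (c) is necessary, and we do not treat complex $\sigma$ when $n>m+1$.
\end{remark}

\begin{remark}
The proof uses neither a Riemann-Hilbert steepest descent nor the fixed point scheme for polynomials of \cite{Apt99,GL}. We expand the linear problem \eqref{FP} in two systems of polynomials orthogonal with respect to positive varying measures and pass to the limit in the top coefficients. For one fixed weight with a continuous complex factor, this link with Toeplitz operators is due to Magnus \cite{Mag}. Lemma~\ref{lem:top}(iii) adapts the standard finite section argument for locally sectorial symbols, see \cite{BS}. The scalar results of Sections~\ref{ss:ext} and~\ref{ss:pos} overlap with \cite{Totik,DY}. We prove them directly, since we also need case (a), mean asymptotics for shifted degrees, and an upper bound free of any Szeg\H{o} condition. The lower bound follows Widom \cite{Wid}, and the upper bound uses a $\bar\partial$-correction, in the spirit of \cite{MM}.
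\end{remark}

\section{Proofs}

Below, $C$ and $\kappa$ denote positive constants independent of $(m,n)$, which may change from line to line.

\subsection{Functions $S_\sigma$, $S_\mu$, $A$, and $B$}

\begin{proof}[Proof of Proposition~\ref{prop:S}]
We use a contraction, as in \cite{Apt99,GL}. For real $z\notin\Delta$, the measure $w_\Delta(z)(z-t)^{-1}\dd\omega_\Delta(t)$ is a probability measure. Hence the map $g\mapsto\log\D_\Delta[e^g]$ annihilates constants, and the diameter of the set of values of $\log\D_\Delta[e^g]$ on $\R\setminus\Delta$ is at most half the diameter of $g(\Delta)$. Substituting the first equation of \eqref{S} into the second gives a fixed point problem for $\log S_\mu$ in $C(\Delta_\sigma)$ modulo constants. In the diameter norm, the corresponding affine map is a contraction with ratio $1/4$.
\end{proof}

Fix $c\in(0,1/2]$ and $\beta\in(a,b]$. In this subsection $w$ and $\omega$ refer to $[a,\beta]$. Put
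\begin{equation}\label{h}
\begin{aligned}
h_\beta(t)&:=\frac1{2c}\Big(\int\frac{|w(x)|}{t-x}\,\dd\tau_{\mu,c}(x)-1+2c\Big)\\
&\phantom{:}=h_\beta(\beta)+\frac{\beta-t}{2c}\int\frac{|w(x)|\,\dd\tau_{\mu,c}(x)}{(t-x)(\beta-x)}.
\end{aligned}
\end{equation}
The balayage of $\delta_x$ onto $[a,\beta]$ is $|w(x)|(t-x)^{-1}\dd\omega(t)$. Therefore $\tau_\beta:=c\,h_\beta\,\omega$ is the signed measure of mass $c$ for which $2V^{\tau_\beta}-V^{\tau_{\mu,c}}$ is constant on $[a,\beta]$. In particular, $\tau_{\sigma,c}=\tau_{b_c}$. Partial fractions give
\begin{equation}\label{der}
2\int\frac{\dd\tau_\beta(t)}{z-t}-\int\frac{\dd\tau_{\mu,c}(x)}{z-x}=\frac{2c\,h_\beta(z)}{w(z)}.
\end{equation}
Positivity of $\tau_{\sigma,c}$ yields $h_{b_c}(b_c)\ge0$. If $b_c<b$, then \eqref{der} and the minimality in Proposition~\ref{prop:eq} force $h_{b_c}(b_c)=0$. Moreover,
\begin{equation}\label{e}
2c\,h_\beta(\beta)=\mathsf e(\beta)-1+2c,\qquad \mathsf e(\beta):=\int\sqrt{\frac{a-x}{\beta-x}}\,\dd\tau_{\mu,c}(x),
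\end{equation}
where $\mathsf e(a)=1$ and $-C\le\mathsf e'\le-\kappa$ on $\Delta_\sigma$. So $b_c$ is the largest $\beta\le b$ with $\mathsf e(\beta)\ge1-2c$.

Let $\mathcal T_M$ be the class of probability measures $h\,\omega_{[-1,1]}$ such that $h$ is holomorphic and bounded by $M$ in the $1/M$-neighborhood of $[-1,1]$, and $h(t)\ge(1-t)/M$ on $[-1,1]$.

\begin{lemma}\label{lem:eq}
{\rm(i)} It holds that $\kappa c\le b_c-a\le Cc$, and $b_c$ is locally Lipschitz in $c\in(0,1/2]$.

{\rm(ii)} There is $M$ such that, for all $c$, the increasing affine maps of the supports onto $[-1,1]$ carry $\tau_{\mu,c}$ and $\tau_{\sigma,c}/c$ into $\mathcal T_M$.

{\rm(iii)} For $t\in[b_{m,n},b]$,
\[
\frac{A^2(t)}{\Lambda B(t)}\le\exp\big\{-\kappa N(t-b_{m,n})^{3/2}(t-a)^{-1/2}\big\}.
\]

{\rm(iv)} Let $c>0$ and $n-cN=o(\sqrt N)$. Construct $h_\beta,\tau_\beta$ for the parameter $n/N$, put $A_\beta:=\exp\{N\int\log(z-t)\dd\tau_\beta(t)\}$, and let $\Lambda_\beta$ be the value of $|A_\beta|^2/B$ on $[a,\beta]$. Then $h_{b_c}(b_c)\ge-o(1)$, $\Lambda_{b_c}/\Lambda\to1$, and $A_{b_c}/A\to1$ uniformly outside any neighborhood of $b_c$, boundary values included.
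\end{lemma}

\begin{proof}
(i) The two-sided bound follows from \eqref{e}. For the Lipschitz property, rescale so that $\Delta_\mu\cup\Delta_\sigma$ has diameter less than $1$. Then the mutual energy $\langle\cdot,\cdot\rangle$ is an inner product. Put $\tau:=\tau_{\sigma,c'}/c'$, $\delta_\sigma:=c\tau-\tau_{\sigma,c}$, and $\delta_\mu:=\tau_{\mu,c'}-\tau_{\mu,c}$. The equilibrium conditions for $c$ and $c'$ give
\[
\langle2\delta_\sigma+2(c'-c)\tau-\delta_\mu,\delta_\sigma\rangle\le0,\qquad\langle2\delta_\mu-\delta_\sigma-(c'-c)\tau,\delta_\mu\rangle=0.
\]
Adding these, we get $\|\delta_\mu\|^2+\|\delta_\sigma\|^2\le|c'-c|\,\|\tau\|\,\|\delta_\mu-2\delta_\sigma\|$. By \eqref{h}, $\|\tau\|$ is bounded when $c'$ stays away from $0$, so $\|\delta_\mu\|\le C|c'-c|$. Integrals of smooth functions are Lipschitz in the energy norm. Hence $\mathsf e$ changes by $\mathcal O(|c'-c|)$ uniformly on $\Delta_\sigma$, and so does $b_c$.

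(ii) For $\tau_{\sigma,c}/c$ use \eqref{h} and (i), noting that $0\le h_{b_c}(b_c)\le1$ because $h_{b_c}$ decreases and has mean $1$. The measure $\tau_{\mu,c}$ is the sum of $(1-c/2)\omega_\mu$ and half the balayage of $\tau_{\sigma,c}$ onto $\Delta_\mu$, so the claim for it is clear.

(iii) We may assume $\beta:=b_{m,n}<b$. Then $h_\beta(\beta)=0$, and \eqref{h}, \eqref{der} give $(\log(A^2/B))'(t)\le-\kappa N\sqrt{(t-\beta)/(t-a)}$. Integrate from $\beta$.

(iv) By (i), $b_{m,n}-b_c=o(N^{-1/2})$. If $b_{m,n}=b_c$, there is nothing to prove. Otherwise $b_{m,n}<b$ for large $N$, so \eqref{e} gives $h_\beta(\beta)=o(N^{-1/2})$ for $\beta$ between $b_{m,n}$ and $b_c$. Differentiating \eqref{h} shows that
\[
\partial_\beta\frac{h_\beta(z)}{w(z)}=\frac{h_\beta(\beta)}{2(z-\beta)w(z)}.
\]
Integrating \eqref{der} from infinity, we obtain
\[
\partial_\beta\log A_\beta(z)=\frac{n\,h_\beta(\beta)}{\beta-a}\Big(1-\sqrt{\frac{z-a}{z-\beta}}\Big).
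\]
It remains to integrate in $\beta$ and to note that $\Lambda_\beta=|A_\beta(a)|^2/B(a)$.
\end{proof}

\subsection{An Extremal Problem with Varying Weights}\label{ss:ext}

Here $\omega,\varphi,\G,\D$ refer to $[-1,1]$. Write $z=\cos\vartheta$ and $\zeta=\varphi(z)=e^{\ic\vartheta}$, where $\vartheta=x+\ic y$, $|x|\le\pi$, $y\ge0$. Given $n\to\infty$ and real functions $h_n$ with $\int h_n\dd\omega=1$, put
\[
A_n(z):=\exp\Big\{n\int\log(z-t)h_n(t)\,\dd\omega(t)\Big\},\qquad\psi_n(\vartheta):=\int_0^\vartheta h_n(\cos s)\,\dd s.
\]
The boundary values at $y=0$ satisfy $A_n=|A_n|e^{-\ic n\psi_n}$. Suppose that $h_n\omega\in\mathcal T_M$, or more generally that this holds with the lower bound relaxed to $h_n\ge(1-t)/M-o(1)$. Integrating by parts against smooth periodic functions that vanish near $x=0$, we get
\begin{equation}\label{RL}
e^{2\ic n\psi_n}\to0\quad\text{weak}^*\text{ in }L^\infty(\T).
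\end{equation}

\begin{lemma}\label{lem:up}
Let $h_n\omega\in\mathcal T_M$. Let $\nu_n=v_n\omega+\nu_n^s$ be sums of positive measures with compact supports in $[-1,\infty)$. Assume that $v_n\to v$ in $L^1(\omega)$ and that $\nu_n^s$ converges to a finite singular measure $\nu^s$ on $[-1,1]$ against all continuous functions of polynomial growth. Then, for each fixed $k\in\mathbb Z$,
\[
\limsup_{n\to\infty}\ \min_q\int q^2|A_n|^{-2}\dd\nu_n\le2\cdot4^{-k}\,\G[v],
\]
where $q$ runs over the real monic polynomials of degree $n+k$. Moreover, for every $n\ge1$ there is a real monic $q$ of degree $n$ with $|q|\le C|A_n|$ on $[-1,\infty)$, where $C$ depends only on $M$.
\end{lemma}

\begin{proof}
Let $F$ be a real polynomial divisible by $(1-\zeta)^{11}$ with $F(0)=1$, and put $\Psi(\zeta):=(2\zeta)^{-k}F(\zeta)$. Since $h_n$ is real on the real line,
\[
\im\psi_n(x+\ic y)=\int_0^y\re h_n(\cos(x+\ic s))\,\dd s\ge y(\kappa x^2-Cy^2)
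\]
for small $y$. Fix $\delta>0$ so small that $\im\psi_n\ge\kappa x^2y$, with a new $\kappa$, for $y\le\delta|x|$. Let $\chi:=\chi_0(y/(\delta|\sin(x/2)|))$, where $\chi_0$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Define
\[
U(z):=A_n(z)\big[\Psi(\zeta)+\chi\,e^{2\ic n\psi_n(\vartheta)}\Psi(1/\zeta)\big].
\]
Both boundary values of $U$ on $[-1,1]$ equal $2|A_n|\re(e^{-\ic n\psi_n}\Psi)$. So $U$ is continuous in $\CP$, holomorphic near $[-1,1)$, and smooth off $z=1$. On $(1,\infty)$ and near infinity, $U=A_n\Psi(\varphi)$. On the support of $\bar\partial\chi$ we have $y\asymp|x|$ and $|\sin\vartheta|\ge y$, whence $|\bar\partial_z\chi|\le Cx^{-2}$. Therefore $\bar\partial U$ is supported in a fixed disk $|z|\le r_0$, $r_0\ge2$, and
\[
|\bar\partial U|\le C|A_n|\sup_x|x|^9e^{-\kappa n|x|^3}\le Cn^{-3}|A_n|.
\]

The assumptions on $h_n$ imply that $|A_n|^{1/n}\asymp1+|z|$ and that $n^{-1}\log|A_n|$ is H\"older continuous with exponent $1/2$, both uniformly in $n$. H\"ormander's theorem \cite[Theorem~4.4.2]{Hor} states that for subharmonic $\Phi$ the equation $\bar\partial\Theta=g$ has a solution with $\int|\Theta|^2e^{-\Phi}(1+|z|^2)^{-2}\le\int|g|^2e^{-\Phi}$, the integrals being with respect to area. Taking $\Phi=2(1+k/n)\log|A_n|$ and $g=\bar\partial U$, we obtain
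\[
\int_\CP|\Theta|^2|A_n|^{-2}(1+|z|)^{-2k-4}\le Cn^{-6}.
\]
As a function of $1/z$, the ratio $\Theta/(z^kA_n)$ is holomorphic and square integrable in a punctured disk. So it is holomorphic at infinity and is $\mathcal O(n^{-3})$ for $|z|\ge2r_0$. For $|z|\le2r_0$ use the Cauchy-Pompeiu formula in the disk of radius $r=n^{-2}$ centered at $z$, on which $|A_n|$ varies by a bounded factor. It bounds $|\Theta(z)|$ by $C(r^{-1}\|\Theta\|_{L^2}+r\sup|\bar\partial\Theta|)\le Cn^{-1}|A_n(z)|$, with the norms taken over that disk. Hence $U-\Theta$ is a polynomial of degree $n+k$ with leading coefficient $1+\mathcal O(1/n)$. Taking real parts of the coefficients and normalizing, we get a real monic $q$ with
\[
|q-U|\le Cn^{-1}|A_n|(1+|t|)^k\quad\text{on }[-1,\infty).
\]
With $k=0$ and $F=(1-\zeta)^{11}$, this proves the last claim for large $n$. For the remaining $n$ take $q=t^n$.

Lift $\omega$, $v$, and $\nu^s$ symmetrically to $\T$. By \eqref{RL},
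\[
\limsup\int q^2|A_n|^{-2}\dd\nu_n\le2\cdot4^{-k}\int_\T|F|^2\,\dd(v\omega+2\nu^s).
\]
Szeg\H{o}'s theorem \cite[Chapter~2]{Simon} says that, for a finite measure on $\T$, the infimum of the squared $L^2$ norms of polynomials equal to $1$ at the origin is the geometric mean of its density. Apply it to the symmetric measure $|1-\zeta|^{22}(v\omega+2\nu^s)$. Since $|1-\zeta|$ has geometric mean $1$, the infimum of the last integral over $F$ is $\G[v]$.
\end{proof}

\begin{lemma}\label{lem:low}
Let $h_n$ be as in \eqref{RL}, let $v_n\to v$ in $L^1(\omega)$, and let $\G[v_n]\to\G[v]>0$. Suppose that $q_n$ are real monic polynomials of degree $n+k$ with
\[
\limsup\int q_n^2|A_n|^{-2}v_n\,\dd\omega\le2\cdot4^{-k}\G[v].
\]
Then these integrals converge to $2\cdot4^{-k}\G[v]$, and $q_n/A_n\to(2\varphi)^{-k}\D[v]$ locally uniformly in $\CP\setminus[-1,1]$ (in $\overline\CP\setminus[-1,1]$ if $k=0$). If $u_n$ is the unimodular factor of $A_{n+}\D[v]_+$, then $u_n^2\to0$ weak$^*$ and
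\[
q_n\sqrt{v_n}/|A_n|-2^{1-k}\sqrt{\G[v]}\,\re(u_n\varphi_+^{-k})\to0\quad\text{in }L^2(\omega).
\]
\end{lemma}

\begin{proof}
We have $\log^+v_n\to\log^+v$ in $L^1$. The negative parts converge in measure and their integrals converge, so $\log v_n\to\log v$ in $L^1$. Hence $\D[v_n]\to\D[v]$ locally uniformly. By Kolmogorov's theorem on conjugate functions, the arguments of the boundary values converge in measure.

The function $f_n:=(2\varphi)^kq_n/(A_n\D[v_n])$ belongs to $H^2$ in the variable $\zeta$ and equals $1$ at $\zeta=0$. On $\T$ write $f_n=y_ne^{\ic\phi_n}$ with the real function
\[
y_n:=\frac{2^kq_n\sqrt{v_n}}{|A_n|\sqrt{\G[v_n]}}.
\]
Then $e^{2\ic\phi_n}\to0$ weak$^*$ by \eqref{RL}. The mean of $y_n\cos\phi_n$ is $1$, so
\[
\|y_n-2\cos\phi_n\|^2=\|y_n\|^2-2+o(1).
\]
By assumption $\limsup\|y_n\|^2\le2$. Thus $\|y_n\|^2\to2$ and $y_n-2\cos\phi_n\to0$ in $L^2$. It follows that $f_n=1+e^{2\ic\phi_n}+o(1)\to1$ weakly in $H^2$, and hence locally uniformly.
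\end{proof}

\subsection{Polynomials Orthogonal with Respect to Total Variations}\label{ss:pos}

Let $p_k$ and $s_k$ be the orthonormal polynomials, with positive leading coefficients, of
\[
\rho_\sigma:=|\sigma|/B\qquad\text{and}\qquad\rho_\mu:=|\mu|/|A|.
\]
Then $\sqrt\E\,p_n$ is monic. Let $W=\sqrt{\E'}s_N$ be the monic multiple of $s_N$. Put $X:=\D_c[v_c]$ and $Y:=\D_\mu[v_\mu]$.

\begin{lemma}\label{lem:pos}
For any measure $\sigma$ and any ray sequence of slope $c>0$,
\begin{equation}\label{upper}
\limsup\E/\Lambda\le2\,\G_c[v_c].
\end{equation}
In cases (a) and (b), $\E/\Lambda\to2\G_c[v_c]$, and for each fixed $k\in\mathbb Z$
\begin{equation}\label{pk}
\sqrt\E\,p_{n+k}/A\to\varphi_c^{-k}X,\qquad p_{n+k}\sqrt{\rho_\sigma'}-\sqrt{2\omega_c'}\,\re(u\varphi_{c+}^{-k})\to0.
\end{equation}
The first limit is locally uniform off $\Delta_\sigma$ and the second is in $L^2(\Delta_{\sigma,c},\dd t)$. Here $u$ is the unimodular factor of $A_+X_+$, and $u^2\to0$ weak$^*$.

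If $\G_\mu[v_\mu]>0$, the same conclusions hold along any ray sequence for $\rho_\mu$, with $n,A,X,\E,\Lambda$ replaced by $N,B,Y,\E',\Lambda'$ and both intervals replaced by $\Delta_\mu$.
\end{lemma}

\begin{proof}
Map $\Delta_{m,n}$ affinely onto $[-1,1]$, and let $\nu_n$ be the image of $\Lambda^{-1}|A|^2\rho_\sigma$. By \eqref{AB} this measure coincides with $|\sigma|$ on $\Delta_{m,n}$ and is at most $|\sigma|$ elsewhere. Since $b_{m,n}\to b_c$ and dilations are continuous in $L^1$, the densities $v_n$ on $[-1,1]$ converge in $L^1(\omega)$ to the image of $v_c$. By Lemma~\ref{lem:eq}(iii), every weak$^*$ limit point of the remaining part of $\nu_n$ is the image of the singular part of $|\sigma|$ on $[a,b_c)$ plus a mass at $1$. So Lemma~\ref{lem:up} applies along subsequences. It gives \eqref{upper} and the corresponding bounds for the degrees $n+k$.

In case (b) we have $\G[v_n]\to\G_c[v_c]$, and Lemma~\ref{lem:low} applies to the monic multiples of $p_{n+k}$. The upper and lower bounds match, which gives the asymptotics of their norms. Undoing the affine maps, which converge, we obtain \eqref{pk}.

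In case (a) apply Lemma~\ref{lem:low} on the \emph{fixed} interval $\Delta_{\sigma,c}$ instead, with $A_{b_c}$ and the fixed density $v_c$. There $\rho_\sigma=\Lambda_{b_c}|A_{b_c}|^{-2}|\sigma|$. By \eqref{h} and Lemma~\ref{lem:eq}(iv) the hypotheses hold, and $A_{b_c}$, $\Lambda_{b_c}$ may be replaced by $A$, $\Lambda$ in the conclusions.

For $\rho_\mu=\Lambda'|B|^{-2}|\mu|$, both lemmas apply directly on $\Delta_\mu$.
\end{proof}

\begin{lemma}\label{lem:marg}
In case (c), $\sqrt\E\,p_n/A\to1$ locally uniformly in $\overline\CP\setminus\{a\}$. Moreover, $\|(t-a)p\|=o(\|p\|)$ in $L^2(\rho_\sigma)$, uniformly for $p\in\Pol_n$.
\end{lemma}

\begin{proof}
Let $\varepsilon:=b_{m,n}-a\asymp n/N$ and $v:=v_{n/N}$, and let $\omega,\G,\D$ refer to $\Delta_{m,n}$. Put $L:=1+\int|\log v|\dd\omega$. Since $\int v\,\dd\omega\le|\sigma|(\Delta_\sigma)$ and $\I(n/N)\to0$, we have $L=o(\varepsilon^{-1/2})$. In particular, $L=o(\sqrt N)$.

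For $p\in\Pol_n$, the function $\sqrt{\G[v]}\,p/(A\,\D[v])$ has $H^2$ norm at most $\|p\|/\sqrt\Lambda$. Therefore
\begin{equation}\label{BW}
|p(z)/A(z)|^2\le e^{CL}\|p\|^2/\Lambda,\qquad|z-a|\ge2\varepsilon.
\end{equation}
By Lemma~\ref{lem:eq}(iii), $|p(t)|^2/B(t)\le e^{CL-\kappa N(t-a)}\|p\|^2$ for $t\in[a+2\varepsilon,b]$. The right-hand side is at most $N^{-2}\|p\|^2$ when
\[
t-a\ge\delta:=C_1\big(\varepsilon+(L+\log N)/N\big)
\]
with a large constant $C_1$. Hence $\|(t-a)p\|\le2\delta\|p\|$ for large $N$, and $\delta\to0$. The zeros of $p_n$ are the eigenvalues of multiplication by $t$ compressed to $\Pol_{n-1}$, so they lie in $[a,a+2\delta]$.

The last claim of Lemma~\ref{lem:up} gives $\E\le C\Lambda$. By \eqref{BW}, the function $f:=\sqrt\E\,p_n/A$ is bounded by $e^{CL}$ in $|z-a|>2\delta$. It has no zeros there and $f(\infty)=1$. The Borel-Carath\'eodory inequality yields $|\log f(z)|\le CL\delta/|z-a|$ for $|z-a|\ge4\delta$. Finally, $L\delta\to0$ by the estimates on $L$.
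\end{proof}

\subsection{Limits of the Top Coefficients}

For $f\in L^2(\rho_\sigma)$ define the \emph{symbol}
\[
f^\sharp(\zeta):=\sum_{j\le n}\langle f,p_{n-j}\rangle\zeta^j.
\]
The map $f\mapsto f^\sharp$ is an isometry into $L^2(\T)$, taken with normalized arclength, and it sends $\Pol_n$ into $H^2$. Let $\Pi$ be the orthogonal projection onto $\Pol_{n-1}$. We regard a function $\gamma$ on $\Delta_\sigma$ as the function $\gamma(t(\zeta))$ on $\T$, where $t(\zeta)$ is the Joukowski map inverse to $\varphi_c$. When $c=0$, we set $t(\zeta)\equiv a$.

\begin{lemma}\label{lem:top}
Assume (a), (b), or (c). Let $\gamma_n\to\gamma$ uniformly on $\Delta_\sigma$, all these functions being bounded and Borel. Let $f_n\in L^2(\rho_\sigma)$ and $f_n^\sharp\to\xi$ weakly. In case (c) assume also that $f_n\in\Pol_n$ and that $\gamma$ is continuous at $a$.
\begin{itemize}
\item[(i)] $(\gamma_nf_n)^\sharp\to\gamma\xi$ weakly, and strongly if $f_n^\sharp\to\xi$ strongly.
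\item[(ii)] With $p_k:=0$ for $k<0$, $(p_{n-j}/p_n)_{j\ge0}\to(\varphi_c^j)_{j\ge0}$ in $\ell^2$, locally uniformly in $\overline\CP\setminus\Delta_\sigma$. Hence $f_n/p_n\to\xi\circ\varphi_c$ there if $f_n\in\Pol_n$.
\item[(iii)] Let $\re(\gamma/g)\ge\kappa$ for some continuous zero-free $g$. If $f_n\in\Pol_n$ and $(\Pi(\gamma_nf_n))^\sharp$ converges strongly, then $f_n^\sharp\to\xi$ strongly.
\item[(iv)] If $c>0$ and $f_n^\sharp\to\xi$ strongly, then
\[
f_n\sqrt{\rho_\sigma'}-\sqrt{\omega_c'/2}\,\big(u\,\xi(\varphi_{c+})+\overline u\,\xi(\varphi_{c-})\big)\to0\quad\text{in }L^2(\Delta_{\sigma,c},\dd t).
\]
\end{itemize}
In all three cases, (i)--(iv) also hold for $\rho_\mu$, with $s_k$, $N$, and $\Delta_\mu$.
\end{lemma}

\begin{proof}
Gauss quadrature and the Cauchy-Schwarz inequality give the standard bound
\begin{equation}\label{Gauss}
\sum_{j<k}\Big|\frac{p_j(z)}{p_k(z)}\Big|^2\le\frac{a_k^2}{\operatorname{dist}(z,\Delta_\sigma)^2},\qquad a_k:=\langle(t-a)p_{k-1},p_k\rangle\le b-a.
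\end{equation}
In case (c), Lemma~\ref{lem:marg} shows that $a_n\to0$ and that $\|(\gamma_n-\gamma(a))f_n\|\to0$. Claims (i)--(iii) follow at once.

Let $c>0$. The norm of $\sqrt{2\omega_c'}\re(u\varphi_{c+}^{-k})$ tends to $1$. So, by \eqref{pk}, the singular part of $p_{n+k}^2\rho_\sigma$ and its part off $\Delta_{\sigma,c}$ have masses tending to zero. Using $u^2\to0$, we get
\[
\langle\gamma p_{n+j},p_{n+k}\rangle\to\int\gamma\,\re\varphi_{c+}^{j-k}\,\dd\omega_c
\]
for every bounded Borel $\gamma$. Thus multiplication by $\gamma$, transferred to the symbols and extended by zero to the rest of $L^2(\T)$, converges in the weak operator topology to multiplication by $\gamma$ on $\T$. The same holds for $\overline\gamma$ and $|\gamma|^2$. Hence these operators and their adjoints converge strongly, which proves (i).

In (ii), each coordinate converges by \eqref{pk}. By \eqref{Gauss}, the squared norm of the tail $j>K$ is at most $C|p_{n-K}/p_n|^2$, which tends to $C|\varphi_c|^{2K}$. This proves (ii).

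In (iii), subtract from $f_n$ the polynomial whose symbol is the $n$-th partial sum of $\xi$. By (i), this reduces the claim to the case $\xi=0$, and then $\Pi(\gamma f_n)\to0$ in norm. Also $(1-\Pi)(f_n/\overline g)\to0$ in norm. Indeed, if $1/\overline g$ is a polynomial, this vector has a bounded number of coefficients, each tending to zero by (i). The general case follows by uniform approximation. Therefore
\[
\kappa\|f_n\|^2\le\Big|\int\frac\gamma g\,|f_n|^2\dd\rho_\sigma\Big|=|\langle\gamma f_n,f_n/\overline g\rangle|\to0.
\]

For $f_n=p_{n-j}$, claim (iv) is \eqref{pk}. The general case follows by linearity and uniform boundedness. The proofs for $\rho_\mu$ are identical.
\end{proof}

\subsection{Asymptotic Analysis}

We now prove Theorem~\ref{thm:main}. By Lemmas~\ref{lem:pos} and~\ref{lem:marg},
\[
\gamma_{\sigma,n}:=e^{\ic\theta_\sigma}\frac BW\to\gamma_\sigma:=\frac{e^{\ic\theta_\sigma}}Y,\qquad
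\gamma_{\mu,n}:=e^{\ic\theta_\mu}\frac A{\sqrt\E\,p_n}\to\gamma_\mu:=\frac{e^{\ic\theta_\mu}}X
\]
uniformly on $\Delta_\sigma$ and $\Delta_\mu$, respectively. By \eqref{sect}, both limits satisfy the assumption of Lemma~\ref{lem:top}(iii).

\emph{Step 1: the linear system.} Let $(P,Q)$ be any nontrivial solution of \eqref{FP}. Put
\[
r:=\frac{p_nR}W,\qquad H(z):=\int\frac{Qp_n}W(t)\frac{\dd\sigma(t)}{t-z}=\int\frac{\gamma_{\sigma,n}Qp_n}{t-z}\,\dd\rho_\sigma.
\]
Since $n-1\le m$, we have $R=\mathcal O(z^m)$ and $r=\mathcal O(1/z)$ at infinity. The difference $r-H$ is holomorphic across $\Delta_\sigma$. Therefore
\[
r=H+\ell/s_N,\qquad\ell\in\Pol_{N-1}.
\]
As $\dd\mu/p_n$ is a constant multiple of $\gamma_{\mu,n}\dd\rho_\mu$, condition \eqref{FP} becomes
\begin{equation}\label{sys1}
\gamma_{\mu,n}(s_NH+\ell)\perp\Pol_{N-1}\quad\text{in }L^2(\rho_\mu).
\end{equation}
Let $\Gamma$ be a positively oriented contour that surrounds $\Delta_\mu$ and leaves $\Delta_\sigma$ outside. For $j\ge1$, the function $Rp_{n-j}/W$ is $\mathcal O(z^{-2})$. Deforming $\Gamma$ into a contour around $\Delta_\sigma$ gives
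\begin{equation}\label{sys2}
\langle\gamma_{\sigma,n}Q,p_{n-j}\rangle=\frac1{2\pi\ic}\oint_\Gamma r\,\frac{p_{n-j}}{p_n}\,\dd z,\qquad j\ge1.
\end{equation}
If $Q=\ell=0$, then $R=0$ and $P=0$. So we may normalize the solution by
\[
\|Q\|^2_{L^2(\rho_\sigma)}+\|\ell\|^2_{L^2(\rho_\mu)}=1.
\]

\emph{Step 2: compactness.} Pass to a subsequence along which $Q^\sharp\to\xi\in H^2$ and $\ell^\sharp\to\eta\in\zeta H^2$ weakly. Write $\gamma_\sigma\xi=\sum_{j\in\mathbb Z}y_j\zeta^j$. We have
\[
\frac1{t(\zeta)-z}=-\frac1{w_c(z)}\sum_{j\in\mathbb Z}\varphi_c(z)^{|j|}\zeta^j,\qquad|\zeta|=1,
\]
and $H(z)$ is the zeroth coefficient of the symbol of $\gamma_{\sigma,n}Q/(t-z)$. Hence Lemma~\ref{lem:top}(i,ii) gives
\[
\frac Q{p_n}\to f_0:=\xi\circ\varphi_c,\qquad H\to H_\infty:=-\frac1{w_c}\sum_{j\in\mathbb Z}y_j\varphi_c^{|j|},\qquad r\to f_1:=H_\infty+\eta\circ\varphi_\mu.
\]
The first two limits are locally uniform off $\Delta_\sigma$, and the third off $\Delta_\mu\cup\Delta_\sigma$.

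By \eqref{sys2} and Lemma~\ref{lem:top}(ii), the symbols of $\Pi(\gamma_{\sigma,n}Q)$ converge strongly. By \eqref{sys1} and Lemma~\ref{lem:top}(i), so do the symbols of the projections of $\gamma_{\mu,n}\ell$ onto $\Pol_{N-1}$. Lemma~\ref{lem:top}(iii) now shows that $Q^\sharp\to\xi$ and $\ell^\sharp\to\eta$ \emph{strongly}. In particular,
\begin{equation}\label{norm}
\|\xi\|^2+\|\eta\|^2=1.
\end{equation}

\emph{Step 3: the limiting boundary value problem.} The symbols of $s_Nr=s_NH+\ell$ converge strongly to the boundary values of $f_1$ on $\Delta_\mu$, lifted to $\T$. By \eqref{sys1}, the product of this limit with $\gamma_\mu$ contains no positive powers of $\zeta$. So there is $f_2\in H^2(\overline\CP\setminus\Delta_\mu)$ with
\begin{equation}\label{bv1}
\gamma_\mu f_{1\pm}=f_{2\mp}\quad\text{a.e. on }\Delta_\mu.
\end{equation}
Since $H_\infty$ is holomorphic inside $\Gamma$, the limit of \eqref{sys2} is
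\[
y_j=\frac1{2\pi\ic}\oint_\Gamma(\eta\circ\varphi_\mu)\,\varphi_c^j\,\dd s,\qquad j\ge1.
\]

Let $c>0$. For $z$ near $\Delta_{\sigma,c}$ and $s\in\Gamma$, put $\zeta=\varphi_c(z)$. Then
\[
\frac{w_c(z)}{z-s}=\sum_{j\ge1}\varphi_c(s)^j(\zeta^j-\zeta^{-j}).
\]
Cauchy's formula for the exterior of $\Gamma$ gives $w_c\cdot(\eta\circ\varphi_\mu)=\sum_{j\ge1}y_j(\zeta^j-\zeta^{-j})$. Therefore $w_cf_1=-\sum_{j\in\mathbb Z}y_j\zeta^{-j}$ near $\Delta_{\sigma,c}$. This function is of class $H^2$ near $\T$, and
\begin{equation}\label{bv2}
(w_cf_1)_\pm=-\gamma_\sigma f_{0\mp}\quad\text{a.e. on }\Delta_{\sigma,c}.
\end{equation}
If $c=0$, then $y_j=0$ for $j\ge1$, so $f_0$ is constant. In this case $w_cf_1$ is holomorphic at $a$, and its value there is $-\gamma_\sigma(a)f_0$.

\emph{Step 4: solution of the problem.} Put
\[
T:=\frac{S_\sigma}X=\D_c\Big[\frac{e^{\ic\theta_\sigma}}{S_\mu}\Big],\qquad T':=\frac{S_\mu}Y=\D_\mu\Big[\frac{e^{\ic\theta_\mu}}{|w_c|S_\sigma}\Big],\qquad\lambda':=\G_\mu\Big[\frac{e^{\ic\theta_\mu}}{|w_c|S_\sigma}\Big].
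\]
By \eqref{DD} and the equality $w_c=-|w_c|$ on $\Delta_\mu$, the functions
\[
f_0^*:=T,\qquad f_1^*:=-\frac{\lambda_cT'}{w_cT},\qquad f_2^*:=\frac{\lambda_c\lambda'}{T'}
\]
satisfy \eqref{bv1} and \eqref{bv2}, or the condition at $a$ if $c=0$.

The functions $T^{\pm1}$ and $T'^{\pm1}$ belong to $H^2$. Indeed, by \eqref{sect} the argument of $e^{\ic\theta_\sigma}/S_\mu$ is a polynomial plus a function of supremum norm less than $\pi/2$, and its modulus is bounded above and below. So $T^{\pm2}$ is a bounded function times a holomorphic function whose argument is at most $\pi/2-\kappa$ in absolute value. The latter is dominated by a multiple of its real part and hence lies in $H^1$. The same applies to $T'$.

Let $c>0$. Glue three copies of $\overline\CP$ crosswise: the zeroth to the first along $\Delta_{\sigma,c}$, and the first to the second along $\Delta_\mu$. On the $i$-th sheet of this compact Riemann surface consider $f_i/f_i^*$. These quotients are holomorphic off the cuts, including at infinity. Near each cut they are of class $H^1$ in the coordinate $\zeta$, and their boundary values match. So they define a holomorphic function on the surface, which is a constant $K$. If $c=0$, the same argument applies to the last two sheets, and the condition at $a$ gives $f_0=K$. Thus $f_i=Kf_i^*$ in all cases. If $K=0$, then $\xi=0$ and $\eta=0$, which contradicts \eqref{norm}.

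\emph{Step 5: conclusion.} Since $T(\infty)=1$, every sequence of normalized solutions has a subsequence along which $\langle Q,p_n\rangle\to K\ne0$. Hence, for large $m$, no nontrivial solution has $\deg Q<n$, and the space of solutions is one-dimensional.

Now take $Q$ monic. The solution $(P,Q)/\sqrt\E$ has top coefficient $\langle Q/\sqrt\E,p_n\rangle=1$, so along the whole sequence
\[
\frac Q{\sqrt\E\,p_n}\to T,\qquad\frac{p_nR}{\sqrt\E\,W}\to f_1^*.
\]
By the maximum principle, the second limit remains uniform near infinity after multiplication by $z$. We have $\sqrt\E\,p_n\sim AX$ and $W\sim BY$, while $\mathcal Q=AXT$ and $\mathcal R=\E BYf_1^*/(AX)$. This proves \eqref{outer}.

Let $c>0$. The first part of \eqref{L2Q} is contained in Lemma~\ref{lem:pos}. By \eqref{DD},
\[
\mathcal Q_+\sqrt{\rho_\sigma'/\E}=uT_+\sqrt{\omega_c'}\,\Big(\frac{|A|^2}{\Lambda B}\cdot\frac{\Lambda\G_c[v_c]}\E\Big)^{1/2},
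\]
and likewise for $\mathcal Q_-$ with $\overline uT_-$. The expression in parentheses is bounded and tends to $1/2$ on $[a,b_c)$. So the second part of \eqref{L2Q} is Lemma~\ref{lem:top}(iv) for $Q/\sqrt\E$, whose symbols converge strongly to $T$.

Similarly, for any $c$, the symbols of $p_nR/\sqrt{\E\E'}$ on $\Delta_\mu$ converge strongly to $f_1^*$. With $u$ now the unimodular factor of $B_+Y_+$, we have
\[
\frac{AX}{\E\sqrt{\E'}}\,\mathcal R_+\sqrt{\rho_\mu'}=uf_{1+}^*\sqrt{\omega_\mu'}\,\Big(\frac{\Lambda'\G_\mu[v_\mu]}{\E'}\Big)^{1/2},
\]
and likewise for $\mathcal R_-$. Since $\rho_\mu'/\E'\asymp|\mu|'/|B|^2$, Lemma~\ref{lem:top}(iv) gives \eqref{L2R}. \qed

\subsection{Uniformity and the Indices $n\ge m+1$}

\begin{proof}[Proof of Corollary~\ref{cor:unif}]
For $f\in L^p$, $p>2$, H\"older's inequality gives $\int|f|\dd\omega_c\le C\|f\|_pc^{-1/p}$. By density of continuous functions,
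\begin{equation}\label{Lp}
c\mapsto\sqrt c\int f\,\dd\omega_c\quad\text{is continuous on }(0,1/2]\text{ and tends to }0\text{ as }c\to0.
\end{equation}
This proves the claim about $\log|\sigma|'\in L^p$.

Every sequence of indices with $1\le n\le m+1$ and $m\to\infty$ contains a ray sequence, to which Theorem~\ref{thm:main} applies. So it suffices to check that $S_\sigma$, $S_\mu$, and $\lambda_c$ are continuous in $c$. Let $c'\to c>0$. After the affine normalization, $\log v_{c'}+\ic\theta_\sigma$ converges in $L^1(\omega)$, as in the proof of Lemma~\ref{lem:low}. If $c'\to0$, then $1-w_{c'}(z)/(z-t)=\mathcal O(c')$ for $t\in\Delta_{\sigma,c'}$, locally uniformly off $\Delta_\sigma$, while $\int|\log v_{c'}|\dd\omega_{c'}=o(c'^{-1/2})$. In both cases the contractions in the proof of Proposition~\ref{prop:S} converge pointwise, and hence so do their fixed points. Continuity of $\lambda_c$ follows, using at $c=0$ the continuity of $\theta_\sigma$ at $a$.

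It remains to prove \eqref{Lag} along ray sequences. The fraction in \eqref{Lag} tends to $1$ as $n\to\infty$, so for $c>0$ the claim follows from \eqref{L2Q}. Let $c=0$ and $\varepsilon:=b_{m,n}-a$.

If $n\to\infty$, apply Lemmas~\ref{lem:up} and~\ref{lem:low}, with $k=0$, to the affine images $\nu_n$ of $\varepsilon^{-\alpha-1}\Lambda^{-1}|A|^2\rho_\sigma$. Their densities on $[-1,1]$ are $1+o(1)$ times a fixed Jacobi weight. Also $\nu_n^s\to0$ against functions of polynomial growth, by Lemma~\ref{lem:eq}(iii) and $N\varepsilon\asymp n$. This gives \eqref{Lag}.

If $n$ is fixed, the equation $\mathsf e(b_{m,n})=1-2n/N$ gives $\varepsilon B'(a)/B(a)\to4n$. So $B(a)/B(a+\varepsilon s)\to e^{-4ns}$, and this ratio is at most $e^{-\kappa s}$ for $a+\varepsilon s\in\Delta_\sigma$. Hence the moments of the rescaled measure $\rho_\sigma$ converge to those of a Laguerre weight, and
\[
\E\sim\frac{\varrho(a)}{B(a)}\Big(\frac\varepsilon{4n}\Big)^{2n+\alpha+1}n!\,\Gamma(n+\alpha+1).
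\]
On the other hand, \eqref{AB} gives $\Lambda=(\varepsilon/4)^{2n}/\G_{n/N}[B]\sim(\varepsilon/4)^{2n}e^{-2n}/B(a)$, and $\G_{n/N}[v_{n/N}]\sim\pi\varrho(a)(\varepsilon/4)^{\alpha+1}$. This again gives \eqref{Lag}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
We have $R/\widehat\sigma=P\widehat{\sigma_*}-(-Q-lP)$, and $-Q-lP\in\Pol_n$ because $n\ge m+1$. So $(P,Q)\mapsto(-Q-lP,P)$ is a bijection onto the solutions of type $(n,m)$ for the measures $\widehat\sigma\mu$ and $\sigma_*$. Since $\widehat\sigma$ is positive and continuous on $\Delta_\mu$, the measure $\widehat\sigma\mu$ satisfies the same hypotheses as $\mu$. By Kolmogorov's inequality for $\widehat\sigma$ and $\widehat{\sigma_*}$, both $\widehat\sigma_+$ and $1/\widehat\sigma_+$ are in weak $L^1(\Delta_\sigma)$. Hence $\log|\widehat\sigma_+|\in L^3(\Delta_\sigma)$. By \eqref{Lp}, conditions (a), (b), and (c) pass from $\sigma$ to $\sigma_*$.
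\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
We start from the orthogonality relations of \cite{GRS92}, see also \cite[Section~1]{ABY}. By \eqref{FP}, a real linear form $R$ has at least $N$ sign changes on $\Delta_\mu$. Let $V$ be the monic polynomial of degree $N$ vanishing at $N$ of them. The computations of Step~1, with $V$ in place of $W$, show that $Q$ is the $n$-th monic orthogonal polynomial of $\sigma/V$ and that
\[
\frac{QR}V(z)=\int\frac{Q^2}V(t)\frac{\dd\sigma(t)}{t-z}.
\]
Put $e:=\int Q^2\dd\sigma/V$. Then
\[
-(z-a)\frac{QR}{\Lambda B}=\frac e\Lambda\cdot\frac VB\cdot U,\qquad U(z):=\frac{z-a}e\int\frac{Q^2}V(t)\frac{\dd\sigma(t)}{z-t}.
\]
The function $V/B$ is holomorphic and zero-free in $\overline\CP\setminus\Delta_\mu$. The functions $U$ form a normal family of zero-free functions in $\overline\CP\setminus\Delta_\sigma$. Both equal $1$ at infinity.

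Consider a regular sequence. By the maximum principle the left-hand side converges at infinity as well, and by Hurwitz's theorem its limit has no zeros. Hence $e/\Lambda\to L\in(0,\infty)$, and $UV/B$ converges. Along a subsequence $U\to U_\infty$. Then $V/B$ converges near $\Delta_\mu$ and so, by the maximum principle, in all of $\overline\CP\setminus\Delta_\mu$. Its limit $Z$ is zero-free. If $Z'U_\infty'=ZU_\infty$ for another subsequence, then $Z/Z'=U'_\infty/U_\infty$ is holomorphic in $\overline\CP$ and therefore equals $1$. Thus $V/B\to Z>0$ uniformly on $\Delta_\sigma$.

Let $\E_Z$ be the quantity $\E$ for the measure $\sigma/Z$, and put $g(c'):=2\G_{c'}[v_{c'}/Z]$. Since $e$ is the minimum of $\int q^2\dd\sigma/V$ over monic $q$ of degree $n$, we obtain $\E_Z/\Lambda\to L$. By \eqref{upper}, $g(c)\ge L>0$. Hence $\I(c)>-\infty$.

Now suppose that all ray sequences of slope $c$ are regular. Any two of them can be merged into one, so $L$ and $Z$ do not depend on the sequence. Taking $n=\lfloor cN\rfloor$ and applying case (a) of Lemma~\ref{lem:pos} to $\sigma/Z$, we get $L=g(c)$.

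Let $c_j\to c$. By \eqref{upper} for the slope $c_j$, there is an index $(m_j,n_j)$ with $m_j\ge j$, $1\le n_j\le m_j+1$, and $|n_j/N_j-c_j|<1/j$, at which $\E_Z/\Lambda\le g(c_j)+1/j$. These indices form a ray sequence of slope $c$. Therefore $\liminf g(c_j)\ge L=g(c)$. On the other hand, the affinely normalized densities $v_{c_j}/Z$ converge in $L^1(\omega)$, so Fatou's lemma gives $\limsup g(c_j)\le g(c)$. Thus $g$ is continuous at $c$. Since
\[
\log g(c')=\frac{\I(c')}{\sqrt{c'}}+\log\frac{\pi(b_{c'}-a)}2-\int\log Z\,\dd\omega_{c'},
\]
so is $\I$.
\end{proof}

\end{document}
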